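\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue!50!black,citecolor=green!50!black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{restated}[1]{\par\medskip\noindent{\bfseries Theorem #1.} \itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hilb}{\operatorname{Hilb}_n(p)}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\sat}{sat}
\newcommand{\term}[1]{{\bfseries\upshape #1}}

\newcommand{\maindiagram}{%
\begin{tikzpicture}
 \node (H)  at (0,1.5) {$\Hilb$};
 \node (V)  at (6,1.5) {$\{V\subset\K\PP^n \mid p_V=p\}$};
 \node (TH) at (0,0)   {$\tau(\Hilb)$};
 \node (TV) at (6,0)   {$\{\Trop(V)\subset\TP^n \mid p_V=p\}$};
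 \draw[<->] (H)  -- node[auto]{$b$} (V);
 \draw[->]  (H)  -- node[auto]{$\tau$} (TH);
 \draw[->>] (TH) -- node[auto]{$s$} (TV);
 \draw[->]  (V)  -- node[auto]{$\Trop$} (TV);
\end{tikzpicture}}

\begin{document}

\title[Residual schemes and the tropicalized Hilbert scheme]{On Residual Schemes and the Tropicalization of the Hilbert~Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alessandrini and Nesci proved that the tropicalization of a projective scheme is determined by the tropicalization of its Hilbert point. We give a short proof of their theorem.

The main step is to show that a saturated ideal containing a monomial contains one whose degree is the Gotzmann number. We build this monomial one variable at a time, and we count the steps with Macaulay's inequalities for Hilbert polynomials.

Two examples show that the degree cannot be lowered in general, and that vanishing Pl\"ucker coordinates have to be allowed.
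\end{abstract}

\maketitle

\section{Introduction}

In \cite{AN} Alessandrini and Nesci showed that the tropicalization of the Hilbert scheme parametrizes the tropicalizations of the projective schemes with a given Hilbert polynomial. The case of linear subspaces is due to Speyer and Sturmfels \cite{SS}. The purpose of this article is to give a simpler proof of the general result, which we state first. We write $p_V$ for the Hilbert polynomial of a closed subscheme $V$, and $\tau$ for the opposite of the valuation, applied to each coordinate.

\begin{restated}{\ref{thm:main}}
Over an algebraically closed field $\K$ with a non-trivial real valuation, let $b$ send a point of the Hilbert scheme to the subscheme it represents. Then there is a surjective map $s$ making the following square commute:
\[\maindiagram\]
\end{restated}

The map $s$ is given by an explicit formula. When the valuation is onto $\R$, its source is the whole of $\Trop(\Hilb)$.

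The Hilbert point of $V$ records the equations of $V$ in a single degree $m_0$, the Gotzmann number of $p$. So one has to know that these equations suffice to cut out $\Trop(V)$. This is the degree bound of \cite{AN}, which we also reprove:

\begin{restated}{\ref{thm:basis}}
Every saturated homogeneous ideal has a tropical basis in degrees not exceeding the Gotzmann number of its Hilbert polynomial.
\end{restated}

The difficulty in both theorems lies in a fact of commutative algebra: if a saturated ideal contains a monomial, then it contains one of degree $m_0$. In \cite[Sec.~5]{AN} this takes two steps. First, an induction on primary decompositions, with multiplicities of embedded components, bounds the degree of the monomial by the arithmetic degree. Then the arithmetic degree is bounded by $m_0$, by means of the degenerations to tight fans in Hartshorne's proof that the Hilbert scheme is connected \cite{Har}. We know of no other proof of the two theorems in the literature. A later degree bound for tropical bases, by Joswig and Schr\"oter \cite{JS}, multiplies the degree of a universal Gr\"obner basis by the number of variables, and does not give the degree $m_0$.

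We replace both steps with a greedy construction. Choose a coordinate hyperplane containing a component of maximal dimension, pass to the residual scheme, and repeat. Each repetition increases a non-negative integer, read from a Hilbert polynomial, that has to remain below $m_0$. Multiplicities, arithmetic degree and fans play no role. The tropical part is also shorter: one application of Cramer's rule takes the place of the finiteness of the set of initial ideals and of \cite[Thm.~3.8]{SS}. We quote three theorems, all of which are also used in \cite{AN}. Macaulay's theorem defines $m_0$, Gotzmann's theorem defines the embedding of the Hilbert scheme, and the fundamental theorem of tropical geometry describes $\Trop(V)$ by equations.

Several ideas are borrowed. The passage to an initial ideal, and its comparison with its saturation in degree $m_0$, come from \cite{AN}. Taking successive residuals with respect to hyperplanes is a classical device; see \cite{CHT} for the case of fat points. The closest precedents for our count are the cone decompositions of Dub\'e \cite{Du} and the Stanley filtrations of Maclagan and Smith \cite{MSm}. These split monomial ideals by repeated colons with a variable, and the latter give a proof of Gotzmann's theorem. Lemma \ref{lemma:linear} collects known facts on valuated matroids and tropical linear spaces (compare \cite{Spe}, \cite[Sec.~2.1]{MR} and \cite[Sec.~2.5]{MS}), and we prove it in full. What is new is the proof of lemma \ref{lemma:monomial}.

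The article is arranged as follows. Section \ref{sec:prelim} states the theorems of Macaulay and Gotzmann and recalls Pl\"ucker coordinates. Section \ref{sec:trop} proves the degree bound, assuming the lemma on monomials, and section \ref{sec:app} deduces the main theorem. The lemma is proved in section \ref{sec:monomials}, which depends only on subsection \ref{subsec:poly}. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Hilbert polynomial}\label{subsec:poly}

Let $I$ be a homogeneous ideal of $S=k[x_0,\dots,x_n]$, where $k$ is any field. We write $V(I)\subset\PP^n$ for its subscheme, $h_I(d)=\dim_k S_d/I_d$ for its Hilbert function, and $p_I=p_{V(I)}$ for its Hilbert polynomial. If $V(I)$ is empty, then $p_I=0$. Otherwise $p_I$ has degree $\dim V(I)$ and positive leading coefficient. The saturation $I^{\sat}$, taken with respect to $(x_0,\dots,x_n)$, has the same Hilbert polynomial as $I$.

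\term{Macaulay's theorem} (\cite[p.~536]{Mac}; see \cite[Prop.~2.3]{St} for a modern statement) says that every Hilbert polynomial $p=p_I$ has the form
\[
p(z)=\sum_{i\geq 0}\left[\binom{z+i}{i+1}-\binom{z+i-m_i}{i+1}\right],
\]
where the $m_i$ are integers, almost all zero, and
\begin{equation}\label{eq:macaulay}
m_0\geq m_1\geq m_2\geq\dots\geq 0.
\end{equation}

The $i$-th summand is $m_iz^i/i!$ plus terms of lower degree. So, if $e$ is the last index at which two sequences $(m_i)$ and $(m_i')$ differ, the difference of their polynomials has leading term $(m_e-m_e')z^e/e!$. It follows that $p$ determines the numbers $m_i=m_i(p)$. It also follows that, for Hilbert polynomials $p$ and $q$,
\begin{equation}\label{eq:compare}
p-q \text{ has degree $e$ and positive leading coefficient}\ \Longrightarrow\ m_e(q)<m_e(p).
\end{equation}

The number $m_0=m_0(p)$ is the \term{Gotzmann number} of $p$. \term{Gotzmann's theorem} (\cite{Go}, \cite[Thm.~4.3.2]{BH}) says that a saturated ideal $I$ with $p_I=p$ is $m_0$-regular. In particular $I$ is generated in degrees at most $m_0$, and
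\begin{equation}\label{eq:gotzmann}
h_I(d)=p(d)\qquad\text{for } d\geq m_0-1.
\end{equation}

\subsection{The embedding of the Hilbert scheme}\label{subsec:embedding}

Let $A$ be the set of exponents of the monomials of degree $d$, in a fixed order, and write elements of $S_d$ as $f=\sum_{a\in A}f_ax^a$. A subspace $W\subset S_d$ of dimension $r$ is the row space of an $r\times|A|$ matrix. The maximal minors $P_B$ of this matrix, indexed by the $r$-subsets $B\subset A$, are the \term{Pl\"ucker coordinates} of $W$. They are defined up to a common factor.

Appending a row $f\in W$ does not increase the rank, so
\begin{equation}\label{eq:laplace}
\sum_{c\in C}\pm P_{C\setminus c}\,f_c=0\qquad\text{for every $(r+1)$-subset } C\subset A.
\end{equation}
If $P_B\neq0$, we can turn the columns indexed by $B$ into the identity matrix by row operations. By Cramer's rule, the resulting basis of $W$ is
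\begin{equation}\label{eq:cramer}
g_{B,a}=x^a+\sum_{c\notin B}\pm\frac{P_{(B\setminus a)\cup c}}{P_B}\,x^c,\qquad a\in B.
\end{equation}
The finitely many polynomials $g_{B,a}$, for all such $B$ and $a$, are the \term{circuits} of $W$.

Now let $p$ be the Hilbert polynomial of a non-empty closed subscheme of $\PP^n$ of dimension less than $n$. The Hilbert scheme $\Hilb$ parametrizes the closed subschemes $V$ with $p_V=p$. As in \cite{AN}, we use its standard projective embedding: the point representing $V$ is the vector of Pl\"ucker coordinates of $I_{m_0}\subset S_{m_0}$, where $I$ is the saturated ideal of $V$. By \eqref{eq:gotzmann}, the dimension of $I_{m_0}$ does not depend on $V$.

\section{Tropical Varieties}\label{sec:trop}

\subsection{Valued fields and tropical varieties}

Let $\K$ be a field with a non-trivial valuation $v:\K^*\to\R$, valuation ring $\OO$ and residue field $\Delta$. Put $\tau=-v$ and $\tau(0)=-\infty$.

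A \term{tropical polynomial} is a family $\phi=(\phi_a)$ of elements of $\R\cup\{-\infty\}$, indexed by the exponents of monomials and almost all equal to $-\infty$. A polynomial $f\in\K[x_0,\dots,x_n]$ gives the tropical polynomial $\tau(f)=(\tau(f_a))$. We say that $a$ is a \term{dominant exponent} of $\phi$ at $\omega\in\R^{n+1}$ if
\[
\phi_a+\langle a,\omega\rangle>\phi_c+\langle c,\omega\rangle\qquad\text{for all } c\neq a.
\]
In this case $\phi_a$ is finite. The set of points at which $\phi$ has no dominant exponent is denoted by $T(\phi)$.

Suppose that $\K$ is algebraically closed. Let $I$ be a homogeneous ideal, and let $Z$ be its set of zeros in $(\K^*)^{n+1}$. The \term{tropicalization} $\Trop(V(I))$ is the closure of $\tau(Z)$ in $\R^{n+1}$. It is invariant under translation by $\R(1,\dots,1)$, and we identify such sets with their images in $\TP^n=\R^{n+1}/\R(1,\dots,1)$. The \term{fundamental theorem} \cite[Thm.~3.2.3]{MS} says that
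\begin{equation}\label{eq:fundamental}
\Trop(V(I))=\bigcap_{f\in I}T(\tau(f)),
\end{equation}
and that $\tau(Z)$ consists of the points of this set with coordinates in $v(\K^*)$. A \term{tropical basis} is a finite generating set of $I$ over which the intersection in \eqref{eq:fundamental} may be taken.

\subsection{Tropical linear spaces}

In this subsection $\K$ need not be algebraically closed. Let $W$ be an $r$-dimensional space of forms of degree $d$ over $\K$. Its \term{tropical Pl\"ucker vector} $\xi$ has coordinates $\xi_B=\tau(P_B)$, and is defined up to adding a real constant. Following \cite{SS}, the \term{tropical linear space} $L(\xi)$ is the set of tropical polynomials $\phi=(\phi_a)_{a\in A}$ such that, for every $(r+1)$-subset $C\subset A$,
\begin{equation}\label{eq:L}
\max_{c\in C}\,(\xi_{C\setminus c}+\phi_c)\quad\text{is $-\infty$ or is attained at least twice.}
\end{equation}
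By \eqref{eq:laplace}, we have $\tau(f)\in L(\xi)$ for every $f\in W$.

A bar denotes reduction from $\OO[x_0,\dots,x_n]$ to $\Delta[x_0,\dots,x_n]$. We write $\overline W$ for the set of reductions of those elements of $W$ that have coefficients in $\OO$.

\begin{lemma}\label{lemma:linear}
We have $\dim_\Delta\overline W=\dim_\K W$. Moreover, for $a\in A$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $x^a\in\overline W$;
\item $a$ is a dominant exponent at $0$ of $\tau(g)$, for some circuit $g$ of $W$;
\item $a$ is a dominant exponent at $0$ of some $\phi\in L(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $B$ with $\xi_B$ maximal. By \eqref{eq:cramer}, the circuits $g_{B,c}$, $c\in B$, have coefficients in $\OO$ and linearly independent reductions. Every $f\in W$ equals $\sum_{c\in B}f_c\,g_{B,c}$, so every $\bar f\in\overline W$ equals $\sum_{c\in B}\bar f_c\,\bar g_{B,c}$. This proves the first claim.

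(i) $\Rightarrow$ (ii): For $\bar f=x^a$, the last formula forces $a\in B$ and $\bar g_{B,a}=x^a$. Take $g=g_{B,a}$.

(ii) $\Rightarrow$ (iii): Take $\phi=\tau(g)$.

(iii) $\Rightarrow$ (i): Every $r$-subset $B'$ with $a\notin B'$ has $\xi_{B'}<\xi_B$. Otherwise, for $C=B'\cup a$, the maximum in \eqref{eq:L} would be finite and attained only at $c=a$. Hence $a\in B$, and \eqref{eq:cramer} gives $\bar g_{B,a}=x^a$.
\end{proof}

\subsection{Initial ideals and tropical bases}

\begin{thm}\label{thm:basis}
Let $\K$ be algebraically closed and let $I\subset\K[x_0,\dots,x_n]$ be a saturated homogeneous ideal. Put $p=p_I$ and $m_0=m_0(p)$. Let $\xi$ be the tropical Pl\"ucker vector of $I_{m_0}$, and $G$ its set of circuits. Then
\[
\Trop(V(I))=\bigcap_{g\in G}T(\tau(g))=\bigcap_{\phi\in L(\xi)}T(\phi).
\]
In particular, $I$ has a tropical basis in degrees at most $m_0$.
\end{thm}

\begin{proof}
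Fix $\omega\in\R^{n+1}$. By \eqref{eq:fundamental}, we have to prove that the following are equivalent:
\begin{enumerate}[(a)]
\item $\tau(f)$ has a dominant exponent at $\omega$ for some $f\in I$;
\item $\tau(g)$ has a dominant exponent at $\omega$ for some $g\in G$;
\item some $\phi\in L(\xi)$ has a dominant exponent at $\omega$.
\end{enumerate}
Clearly (b) implies (a). We prove (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c), without using that $\K$ is algebraically closed.

First we move $\omega$ to the origin. Extend the scalars to $\K(t_0,\dots,t_n)$, with the Gauss valuation given by $\tau(\sum\lambda_at^a)=\max(\tau(\lambda_a)+\langle a,\omega\rangle)$. The ideal stays saturated, (a) is preserved, and $p$, $\xi$, $G$ do not change. Then substitute $t_ix_i$ for $x_i$. This adds $\langle a,\omega\rangle$ to each $\tau(f_a)$, and sends circuits to scalar multiples of circuits. It adds $\sum_{a\in B}\langle a,\omega\rangle$ to $\xi_B$, so it translates $L(\xi)$ by $(\langle a,\omega\rangle)_{a\in A}$. We may therefore assume $\omega=0$.

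Now (b) $\Leftrightarrow$ (c) is part of lemma \ref{lemma:linear}. Assume (a), and consider the \term{initial ideal} $J=\bigoplus_d\overline{I_d}$, that is, the image in $\Delta[x_0,\dots,x_n]$ of the ideal $I\cap\OO[x_0,\dots,x_n]$. By lemma \ref{lemma:linear} we have $h_J=h_I$, so $J^{\sat}$ has Hilbert polynomial $p$. Applying \eqref{eq:gotzmann} to $I$ and to $J^{\sat}$, we find
\[
h_J(m_0)=h_I(m_0)=p(m_0)=h_{J^{\sat}}(m_0).
\]
Hence $(J^{\sat})_{m_0}=J_{m_0}=\overline{I_{m_0}}$.

If $a$ is the dominant exponent given by (a), then $f/f_a$ reduces to $x^a$, so $J^{\sat}$ contains a monomial. By lemma \ref{lemma:monomial} below, it contains a monomial of degree $m_0$. This monomial lies in $\overline{I_{m_0}}$, and lemma \ref{lemma:linear} gives (b).

To obtain the tropical basis, add to $G$ a finite set of generators of $I$ of degrees at most $m_0$, which exists by Gotzmann's theorem.
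\end{proof}

\section{Application to the Hilbert scheme}\label{sec:app}

Let $\K$ be algebraically closed, with a non-trivial real valuation. For a point $P=(P_B)$ of $\Hilb$, let $b(P)\subset\K\PP^n$ be the subscheme it represents, and let $\tau(P)=(\tau(P_B))$, taken up to adding a real constant. We allow coordinates equal to $-\infty$, so that $\tau$ is defined at every point. Accordingly, $\Trop(\Hilb)$ is the union of the tropicalizations of the intersections of $\Hilb$ with the torus orbits of the ambient projective space. If $v$ is surjective, the fundamental theorem, applied in each orbit, gives $\tau(\Hilb)=\Trop(\Hilb)$.

\begin{thm}\label{thm:main}
The formula
\[
s(\xi)=\bigcap_{\phi\in L(\xi)}T(\phi)
\]
defines a surjective map $s$ making the following square commute:
\[\maindiagram\]
\end{thm}

\begin{proof}
The set $s(\xi)$ is defined in terms of $\xi$ alone. If $P\in\Hilb$ and $I$ is the saturated ideal of $b(P)$, then $\tau(P)$ is the tropical Pl\"ucker vector of $I_{m_0}$. Theorem \ref{thm:basis} gives $s(\tau(P))=\Trop(b(P))$. So $s$ takes its values in the stated set, and the square commutes. Every $V$ with $p_V=p$ is of the form $b(P)$, so $s$ is surjective.
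\end{proof}

The theorem applies in particular to the points $\xi$ with finite coordinates, which are the ones considered in \cite{SS} and \cite{AN}. At such a point, $s(\xi)$ does not change if we keep only the $\phi\in L(\xi)$ with finite coefficients. Indeed, $I_{m_0}$ then contains a form $f$ involving every monomial of degree $m_0$. For a general $\varepsilon$ of large valuation, $g+\varepsilon f$ also involves every monomial, and it has the same dominant exponent at $\omega$ as the circuit $g$ in (b).

\section{Monomials of bounded degree}\label{sec:monomials}

It remains to prove the lemma used in theorem \ref{thm:basis}. Here $S=k[x_0,\dots,x_n]$, with $k$ any field, and $(J:u)=\{f\in S\mid fu\in J\}$.

\begin{lemma}\label{lemma:monomial}
Let $J\subset S$ be a saturated homogeneous ideal with Hilbert polynomial $p$. If $J$ contains a monomial, then it contains a monomial of degree $m_0(p)$.
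\end{lemma}

\begin{proof}
Put $m=m_0(p)$. Suppose that $J$ contains no monomial of degree $m$, and hence none of smaller degree.

Starting from $u_0=1$, we construct monomials $u_j$ of degree $j$. Given $u_j$ with $j\leq m$, consider the \term{residual scheme} $R_j=V(J:u_j)$. It is not empty, because $J$ is saturated and $u_j\notin J$. Let $e_j\geq0$ be its dimension. Since $(J:u_j)\supset J$ contains a monomial, every irreducible component of $R_j$ lies in a coordinate hyperplane. Choose a variable $y_j\in\{x_0,\dots,x_n\}$ that vanishes on a component of dimension $e_j$, and put $u_{j+1}=y_ju_j$. The ideals $(J:u_j)$ increase with $j$, so
\[
e_0\geq e_1\geq\dots\geq e_m\geq0 .
\]

Let $q_j$ be the Hilbert polynomial of the ideal $J+(u_j)$. Multiplication by $u_j$ induces isomorphisms, raising degrees by $j$,
\[
\frac{S}{(J:u_j)}\cong\frac{J+(u_j)}{J},
\qquad
\frac{S}{(J:u_j)+(y_j)}\cong\frac{J+(u_j)}{J+(y_ju_j)} .
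\]
Therefore
\[
p(z)-q_j(z)=p_{R_j}(z-j),
\qquad
q_{j+1}(z)-q_j(z)=p_{R_j\cap V(y_j)}(z-j).
\]
Both $R_j$ and $R_j\cap V(y_j)$ have dimension $e_j$, so both differences have degree $e_j$ and positive leading coefficient.

Consider the non-negative integers $\mu_j=m_{e_j}(q_j)$. Using first \eqref{eq:compare} and then \eqref{eq:macaulay}, we get
\begin{align*}
\mu_j&<m_{e_j}(q_{j+1})\leq m_{e_{j+1}}(q_{j+1})=\mu_{j+1}\qquad\text{for } j<m,\\
\mu_m&<m_{e_m}(p)\leq m_0(p)=m.
\end{align*}
Thus $0\leq\mu_0<\mu_1<\dots<\mu_m<m$, which is impossible.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Points on the coordinate hyperplanes}

Let $n\geq2$. For $0\leq i\leq n$, let $z_i\in\K^{n+1}$ have $i$-th coordinate $0$ and all other coordinates $1$. Let $I$ be the ideal of the corresponding $n+1$ points of $\K\PP^n$. Then $m_0=n+1$, and $\Trop(V(I))$ is empty. The greedy construction removes one point at each step, and ends with the monomial $x_0\cdots x_n$.

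Suppose that $f\in I$ has degree at most $n$ and that $\tau(f)$ has a dominant exponent $a$ at $0$. Some variable $x_i$ does not divide $x^a$. Then $f(z_i)$ is the sum of $f_a$ and of terms of larger valuation, so it is not zero, a contradiction. Hence $0\in T(\tau(f))$ for every $f\in I$ of degree less than $m_0$, and the bound of theorem \ref{thm:basis} is attained.

If the characteristic of $\K$ does not divide $n$, the $z_i$ are linearly independent and $I$ is $2$-regular. So $m_0$ cannot be replaced by the regularity of $I$.

\subsection{Conics in three-space}

Take $n=3$ and $p(z)=2z+1$, so that $m_0=m_1=2$. Let $I$ be any saturated ideal with this Hilbert polynomial. By \eqref{eq:gotzmann}, $I_2$ has dimension $5$ and $I$ contains a non-zero linear form $\ell$. The element $x_0\ell\in I_2$ involves none of the six quadratic monomials in $x_1,x_2,x_3$. Hence $P_B=0$ whenever $B$ consists of the exponents of five of them.

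Thus no point of this Hilbert scheme lies in the dense torus. The coordinates $-\infty$ allowed in section \ref{sec:app} are therefore needed for $s$ to be surjective.

\end{document}
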